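# Types and collapse on trees: a short proof by half-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Weissman proved that the sheaf of an irreducible cuspidal representation of a group acting on a tree collapses onto an injective sheaf. They deduced that the representation is induced from the sections supported on a minimal ball. We give a short, self-contained proof of both results. The induction statement follows directly from the fact that two opposite thickened half-trees intersect in a ball. The same half-trees give a closed formula for every term of the collapse sequence.

## 1. Introduction

**Known results.** Schneider and Stuhler [SS] realize an irreducible supercuspidal representation of a reductive $p$-adic group as the compactly supported sections of a sheaf on the building. Weissman [W] deduced that in relative rank one such a representation is compactly induced. His proof is an induction on the dimensions of the stalks, and does not describe the inducing subspace explicitly.

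Johnson and Weissman [JW, Theorems 6.1 and 6.3] proved the sharper theorem stated in §2. Theirs is the only earlier proof of it that I know. It uses:

- the classification of indecomposable injective sheaves (Corollary 4.6);
- induction of sheaves and equivariant injective summands (Proposition 4.9);
- invariance of cohomology under collapse (Proposition 5.2);
- a structure theorem for the unifacial subsheaf (Theorem 5.6);
- a theorem tracking supports through each collapse (Theorem 5.10).

The inducing subspace is found last, by tracing sections through the whole collapse sequence.

**What is new.** The contribution of this paper is the proof, which runs in the opposite order.

1. One separation lemma (Lemma 2) shows that the translates of the inducing subspace are linearly independent. This proves the induction statement without collapse, injective sheaves, or an inductive argument.
2. The $j$-th term of the collapse sequence has the explicit stalks
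$$\mathscr S^{(j)}_\alpha=V\Big/\sum_H\{\text{vectors supported within distance }j\text{ of }H\},$$
where $H$ runs over the branches of the tree at the cell $\alpha$. The collapse statement is read off from this formula.

No result of [JW], [W] or [SS] is assumed. We also prove the uniqueness of the minimal ball up to translation, which is part of [JW, Conjecture 1.2] but is not stated in their Theorem 6.3. Their assumption of edge-transitivity is not needed.

The unifacial subsheaf comes from [W], and the other definitions from [JW]. The preliminary Lemma 1 is known and is reproved for completeness. Minimal subtrees, defined by fixed vectors instead of supports, go back to Ol'shanskii's work on the full automorphism group of a tree [O].

## 2. The theorem

Let $k$ be any field. Let a group $G$ act on a locally finite tree $X$ with at least one edge. A *cell* is a vertex or an edge. Write $\alpha\le\tau$ if $\alpha=\tau$ or $\alpha$ is an endpoint of $\tau$. Write $x\sim y$ for adjacent vertices, and $xy$ for the unoriented edge joining them.

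**Sheaves.** A *sheaf* $\mathscr F$ consists of $k$-vector spaces $\mathscr F_\alpha$, one for each cell, and restriction maps $\mathscr F_x\to\mathscr F_e$ for $x<e$. A *section* is a family of germs $s_\alpha\in\mathscr F_\alpha$ compatible with restriction. Its *support* is the set of vertices $x$ with $s_x\ne0$. For a vector space $U$, let $\underline U_{\bar\tau}$ be the sheaf that is constant with stalk $U$ on the cells $\alpha\le\tau$, and zero elsewhere.

A sheaf is *elementary* if it is a direct sum of sheaves of the form $k\xrightarrow{\rm id}k$, each placed on a single pair $x<e$. A germ at a vertex is *unifacial* if it has nonzero restriction to exactly one edge. The unifacial germs generate a subsheaf $\mathscr F^{\rm uni}$, which visibly contains every elementary subsheaf. The *collapse sequence* of $\mathscr F$ is
$$\mathscr F^{(0)}=\mathscr F,\qquad \mathscr F^{(j+1)}=\mathscr F^{(j)}/(\mathscr F^{(j)})^{\rm uni}.$$
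It stops at the first term that has a nonzero injective summand.

**Representations.** A *plumbing system* is a family of subgroups $N_x\subset G$, indexed by the vertices, such that:

- $N_x$ fixes $x$ and its neighbours;
- $gN_xg^{-1}=N_{gx}$;
- $N_y\subset N_zN_x$ whenever $y$ lies on the path between $x$ and $z$.

For $e=xy$, the groups $N_x$ and $N_y$ normalize each other, so $N_e=N_xN_y$ is a group.

Let $V$ be a representation of $G$ over $k$. Let $V[N]$ be the span of the vectors $nv-v$ with $n\in N$ and $v\in V$. The spaces
$$\mathscr S_\alpha=V/V[N_\alpha]$$
form a $G$-equivariant sheaf $\mathscr S$. Each $v\in V$ defines a section, whose support we denote by $\operatorname{supp}v$. The hypotheses of [JW, §6] are the following.

> **(H)** $V$ is irreducible. Every nonzero vector has finite, nonempty support. For every vertex $x$, we have $V=V^{N_x}\oplus V[N_x]$.

In their terminology, $V$ is irreducible, compact, cogenerated and characteristic.

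**Balls.** Let $B(\sigma,j)$ be the set of vertices within distance $j$ of a vertex of the cell $\sigma$. Put $B(\sigma,-1)=\emptyset$. A ball is always given with its centre and radius. The *reductions* of $B(x,j)$ are the balls $B(e,j-1)$ with $e>x$. The reductions of $B(e,j)$ are the balls $B(x,j)$ with $x<e$.

A ball is *minimal* if it supports a nonzero section of $\mathscr S$ and none of its reductions does. Let $\rho$ be the least radius of a ball supporting a nonzero section. Minimal balls of radius $\rho$ exist, and they are the "minimal support-balls" of [JW].

**Theorem.** *Assume (H). Let $B=B(\sigma,r)$ be a minimal ball, $K$ its stabilizer, and $W$ the space of sections of $\mathscr S$ supported in $B$. Regard $W$ as a subspace of $V$ by Lemma 1.*

**(A) Types.** *We have $K=G_\sigma$. The representation $W$ of $K$ is irreducible, and the inclusion $W\subset V$ induces an isomorphism $\operatorname{cInd}_K^GW\cong V$. It occurs with multiplicity one: every $K$-map $W\to V$ has image in $W$. Every minimal ball is a $G$-translate of $B(\sigma,r)$. In particular $r=\rho$.*

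**(B) Collapse.** *The collapse sequence of $\mathscr S$ stops exactly at $\mathscr S^{(r)}$. Each step is the quotient by an equivariant elementary subsheaf. The last term $\mathscr S^{(r)}$ is injective as a sheaf and indecomposable as an equivariant sheaf.*

Here $\operatorname{cInd}_K^GW=k[G]\otimes_{k[K]}W$, so the isomorphism in (A) means that $V=\bigoplus_{g\in G/K}gW$.

## 3. Vectors are sections

The following is [JW, Theorem 3.27]. The alternating sum in the proof is theirs, and goes back to Meyer and Solleveld [MS].

**Lemma 1.** *The map from $V$ to the finitely supported sections of $\mathscr S$ is bijective.*

*Proof.* It is injective by (H). Let $p_x$ be the projection onto $V^{N_x}$ with kernel $V[N_x]$, and let $e=xy$. Since $N_y$ normalizes $N_x$, it commutes with $p_x$. So $p_x$ preserves $V^{N_y}$ and $V[N_y]$, which gives $p_xp_y=p_yp_x$. This product kills $V[N_e]=V[N_x]+V[N_y]$.

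Suppose $y$ lies on the path from $x$ to $z$. Write $n\in N_y$ as $ab$ with $a\in N_z$ and $b\in N_x$. Then
$$p_x(n-1)v=(n-1)p_xv=(a-1)p_xv\in V[N_z].$$
So $p_zp_x$ kills $V[N_y]$, that is,
$$p_zp_x=p_zp_xp_y.\tag{1}$$

Given a finitely supported section $s$, let $v_x\in V^{N_x}$ represent $s_x$. For $e=xy$ we have $v_x-v_y\in V[N_e]$, so we may put $v_e=p_xp_yv_x=p_xp_yv_y$. Set
$$v=\sum_xv_x-\sum_ev_e.$$
Fix a vertex $z$. Pair each vertex $x\ne z$ with the first edge $e$ of the path from $x$ to $z$. Every edge is used exactly once, and $p_zv_x=p_zv_e$ by (1). Hence $p_zv=v_z$ for all $z$, so $v$ maps to $s$. ∎

From now on we identify vectors with finitely supported sections.

## 4. Half-trees and the proof of (A)

For a set $Y$ of vertices, let $Y^j$ be the set of vertices within distance $j$ of $Y$. Let $V(Y)$ be the space of vectors supported in $Y$. Thus $V(Y)\cap V(Y')=V(Y\cap Y')$.

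For $x\sim y$, the *half-tree* $H_{xy}$ is the set of vertices nearer to $y$ than to $x$. Its thickening $H_{xy}^j$ adds the vertices on the other side that are at distance less than $j$ from $x$. Checking each side of the edge gives, for $j\geq0$,
$$H_{xy}^j\cap H_{yx}^j=B(xy,j-1),\qquad H_{xy}^j\cap H_{yx}^{j+1}=B(y,j).\tag{2}$$
We also have
$$H_{xy}^{j+1}=\bigcap_{z\sim x,\ z\ne y}H_{zx}^j,\tag{3}$$
since both sides equal $H_{xy}\cup B(x,j)$. An empty intersection means all vertices.

The *branches* at a vertex $x$ are the half-trees $H_{xy}$ with $y\sim x$. The branches at an edge $xy$ are $H_{xy}$ and $H_{yx}$. For a cell $\alpha$, put
$$A^j_\alpha=\sum_{H\text{ a branch at }\alpha}V(H^j).$$
Every cell $\tau$ lies in $H^1$ for some branch $H$ at $\alpha$. If $\tau\not\ge\alpha$, it lies in a branch itself. Hence
$$V(B(\tau,i))\subset A^j_\alpha\qquad\text{if }i<j,\ \text{ or if }i=j\text{ and }\tau\not\ge\alpha.\tag{4}$$

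**Lemma 2 (separation).** *Suppose no reduction of $B(\alpha,j)$ supports a nonzero vector. Then the sum*
$$V(B(\alpha,j))+\sum_{H\text{ a branch at }\alpha}V(H^j)$$
*is direct.*

*Proof.* Take a relation with one term from each space, and let $v$ be the term belonging to the branch $H_{xy}$. If $\alpha=x$, all the other terms are supported in $H_{yx}^j$. If $\alpha=xy$, they are all supported in $H_{yx}^{j+1}$. In either case (2) shows that $v$ is supported in a reduction of $B(\alpha,j)$, so $v=0$. Thus all the branch terms vanish, and so does the remaining term. ∎

**Proof of (A).** For $\tau\in G\sigma$ put $W_\tau=V(B(\tau,r))$, so that $W_{g\sigma}=gW$. By Lemma 2, $W_\tau\cap A^r_\tau=0$. By (4), $A^r_\tau$ contains $W_{\tau'}$ for every other $\tau'\in G\sigma$. So the sum of the $W_\tau$ is direct. It is nonzero and $G$-stable, so irreducibility gives
$$V=\bigoplus_{\tau\in G\sigma}W_\tau,\qquad\text{and therefore}\qquad A^r_\tau=\bigoplus_{\tau'\ne\tau}W_{\tau'}\quad(\tau\in G\sigma).\tag{5}$$

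An element stabilizing $B$ stabilizes $W$, so it stabilizes $\sigma$ by (5). Thus $K=G_\sigma$, and (5) says that $V=\operatorname{cInd}_K^GW$. If $0\ne U\subset W$ is $K$-stable, then $\bigoplus_{g\in G/K}gU$ is $G$-stable, so $U=W$.

Let $B(\sigma',r')$ be another minimal ball. By symmetry we may assume $(r',\dim\sigma')\le(r,\dim\sigma)$ lexicographically. If it is not a translate of $B(\sigma,r)$, then (4) puts every translate of $V(B(\sigma',r'))$ inside $A^r_\sigma$. These translates span $V$, contradicting (5).

Finally, a $K$-map $W\to V$ extends to a $G$-endomorphism of $V=\operatorname{cInd}_K^GW$. This endomorphism preserves each $V[N_x]$, so it does not enlarge supports. It therefore maps $W$ into $W$. ∎

## 5. Proof of (B)

If $x<e$, each branch at $x$ lies in a branch at $e$, so $A^j_x\subset A^j_e$. Therefore
$$\mathscr T^j_\alpha=V/A^j_\alpha$$
defines an equivariant sheaf $\mathscr T^j$, and there are equivariant surjections $\mathscr T^j\to\mathscr T^{j+1}$. We show that $\mathscr T^0\to\dots\to\mathscr T^r$ is the collapse sequence.

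### Step 1. The first term is $\mathscr S$

A section supported in a branch at $\alpha$ vanishes at $\alpha$. Conversely, a section vanishing at $\alpha$ is the sum of its truncations to the branches at $\alpha$. Each truncation is a section, because the germ on the one edge leaving that branch is zero. So $A^0_\alpha$ is the kernel of the surjection $V\to\mathscr S_\alpha$, and $\mathscr T^0=\mathscr S$.

### Step 2. For $j<r$, the kernel $\mathscr J$ of $\mathscr T^j\to\mathscr T^{j+1}$ is elementary and equals $(\mathscr T^j)^{\rm uni}$

Since $j<r=\rho$, no ball $B(e,j)$ supports a nonzero vector. So the sum defining $A^{j+1}_\alpha$ is direct, by Lemma 2 at a vertex and by (2) at an edge. Put $Q_{xy}=V(H_{xy}^{j+1})/V(H_{xy}^j)$. Then
$$\mathscr J_x=\bigoplus_{y\sim x}Q_{xy},\qquad \mathscr J_{xy}=Q_{xy}\oplus Q_{yx}.\tag{6}$$
Restriction from $x$ to $xy$ is the identity on $Q_{xy}$. It kills $Q_{xz}$ for $z\neq y$, because $H_{xz}^{j+1}\subset H_{yx}^j$ by (3). So $\mathscr J$ is elementary, and hence lies in $(\mathscr T^j)^{\rm uni}$. The reverse inclusion follows from this claim:

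> $(*)$ Let $y\sim x$. A germ in $\mathscr T^j_x$ that restricts to zero on every edge $xz$ with $z\ne y$ lies in $Q_{xy}$.

Represent the germ by $v\in V$. For each neighbour $z\ne y$ of $x$ we have $v\in A^j_{xz}$. So there is $a_z\in V(H_{xz}^j)$ with $v-a_z\in V(H_{zx}^j)$. The vector $u=v-\sum_{z\ne y}a_z$ represents the same germ. It is supported in $H_{zx}^j$ for each $z\neq y$, because $v-a_z$ and all the $a_{z'}$ with $z'\ne z$ are. By (3), $u\in V(H_{xy}^{j+1})$. This proves $(*)$.

### Step 3. For $j<r$, the sheaf $\mathscr T^j$ has no nonzero injective summand

Let $s$ be a section of $\mathscr T^j$ supported in $\{x,y\}$, where $x\sim y$. By $(*)$, $s_x\in Q_{xy}$ and $s_y\in Q_{yx}$. Their restrictions to $xy$ agree, so $s=0$ by (6).

On the other hand, every injective sheaf $\mathscr I\ne0$ has a nonzero section supported on the endpoints of some edge. If all edge stalks vanish, any nonzero germ gives one. Otherwise take $0\ne t\in\mathscr I_e$. The edge stalk of $\underline k_{\bar e}$ is a subsheaf by itself, and the map $1\mapsto t$ on it extends to a morphism $\underline k_{\bar e}\to\mathscr I$. The image of the constant section $1$ is the required section.

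### Step 4. The sheaf $\mathscr T^r$ is injective and equivariantly indecomposable

Let $\tau$ range over $G\sigma$, and let $\alpha$ be any cell. If $\tau\not\ge\alpha$, then $W_\tau\subset A^r_\alpha$ by (4). If $\tau\ge\alpha$, then $A^r_\alpha\subset A^r_\tau$, so the elements of $A^r_\alpha$ have zero $\tau$-component by (5). Hence $A^r_\alpha=\bigoplus_{\tau\not\ge\alpha}W_\tau$ and $\mathscr T^r_\alpha=\bigoplus_{\tau\ge\alpha}W_\tau$. The restrictions are the coordinate projections. In other words,
$$\mathscr T^r=\bigoplus_{\tau\in G\sigma}\underline{W_\tau}{}_{\,\bar\tau}.$$

This sum is finite at each stalk, so it is also a product. A morphism into $\underline U_{\bar\tau}$ is freely determined by its component at $\tau$. So for every sheaf $\mathscr F$,
$$\operatorname{Hom}(\mathscr F,\mathscr T^r)=\prod_{\tau\in G\sigma}\operatorname{Hom}_k(\mathscr F_\tau,W_\tau).\tag{7}$$
The right side is exact in $\mathscr F$, so $\mathscr T^r$ is injective.

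The stalk $\mathscr T^r_\sigma=W$ is irreducible under $G_\sigma$. So in any equivariant decomposition of $\mathscr T^r$ into two summands, one summand $\mathscr F$ vanishes at $\sigma$, and hence on all of $G\sigma$. By (7), its inclusion into $\mathscr T^r$ is zero. Thus $\mathscr F=0$.

Steps 1–3 show that $\mathscr S^{(j)}=\mathscr T^j$ for $0\le j\le r$, and that the collapse sequence does not stop before $r$. Step 4 shows that it stops at $r$, with the stated properties. This completes the proof of the theorem. ∎

## 6. Two complements

### 6.1. Supercuspidal representations satisfy (H)

This is how [JW] apply the theorem to $p$-adic groups, their covers, and disconnected groups (see their Theorem 3.24, which follows Bernstein). Here is a direct verification.

Let $G$ be a topological group with finitely many orbits of vertices. Suppose its centre $Z$ acts trivially on $X$ and the $N_x$ are open. Let $V$ be smooth and irreducible, with all matrix coefficients compactly supported modulo $Z$. Assume $V=V^{N_x}\oplus V[N_x]$ for all $x$. This holds by averaging if the $N_x$ are pro-$p$ and $\operatorname{char}k\ne p$. Assume also that some $V^{N_x}$ is nonzero.

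The vectors with empty support form a proper subrepresentation, which must be zero. Suppose some $v$ has infinite support. Then its support contains distinct vertices $g_1x,g_2x,\dots$ of one orbit, and the vectors $u_i=p_xg_i^{-1}v$ are nonzero.

Some linear form $\mu$ is nonzero on $u_i$ for infinitely many $i$. Indeed, if the $u_i$ span a finite-dimensional space, one of its coordinate forms works. Otherwise take $\mu=1$ on an infinite linearly independent subsequence.

The form $\mu p_x$ is $N_x$-invariant, hence smooth. The support of the matrix coefficient $g\mapsto\mu(p_xg^{-1}v)$ meets infinitely many cosets of the open subgroup $G_x\supset Z$. So it is not compact modulo $Z$, a contradiction.

### 6.2. Compact induction needs no sheaves

Lemma 2 and the proof of (5) use only the irreducibility of $V$ and three properties of supports:

- $\operatorname{supp}v$ is finite, and is empty exactly when $v=0$;
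- $\operatorname{supp}(au+bv)\subset\operatorname{supp}u\cup\operatorname{supp}v$;
- $\operatorname{supp}(gv)=g\operatorname{supp}v$.

So *every irreducible representation with such a support function is induced from the stabilizer of a vertex or an edge.*

This applies to any irreducible subrepresentation of the finitely supported sections of any equivariant sheaf on $X$. It therefore gives the induction theorem of [W] without its finiteness hypothesis on the stalks.

It also applies directly to a reductive $p$-adic group of relative semisimple rank one, acting on its tree. Let $V$ be smooth and irreducible over any field. Suppose one nonzero matrix coefficient $g\mapsto\lambda(g^{-1}v_0)$ is compactly supported modulo the centre. Fix a vertex $o$ and define
$$\operatorname{supp}v=\{go:\ g\in G,\ \lambda(g^{-1}v)\ne0\}.$$
The last two properties are immediate. The support of $v_0$ is finite, and the translates of $v_0$ span $V$, so all supports are finite. Every $v\ne0$ generates $V$, so its support is nonempty. Thus Lemma 2 and the paragraph proving (5) already give the compact induction theorem in rank one.

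## References

[JW] S. Johnson and M. H. Weissman, *Types and collapse for cuspidal representations of groups acting on trees*, arXiv:2607.27590 (2026).

[MS] R. Meyer and M. Solleveld, *Resolutions for representations of reductive $p$-adic groups via their buildings*, J. Reine Angew. Math. 647 (2010), 115–150.

[O] G. I. Ol'shanskii, *Classification of irreducible representations of groups of automorphisms of Bruhat–Tits trees*, Funct. Anal. Appl. 11 (1977), 26–34.

[SS] P. Schneider and U. Stuhler, *Representation theory and sheaves on the Bruhat–Tits building*, Publ. Math. IHÉS 85 (1997), 97–191.

[W] M. H. Weissman, *An induction theorem for groups acting on trees*, Represent. Theory 23 (2019), 205–212; arXiv:1808.08944.
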